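\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbf p}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\oA}{\mathfrak A}
\newcommand{\oB}{\mathfrak B}
\newcommand{\diag}{\mathrm{diag}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Harmonic flows and the ratio of Symanzik polynomials]
{Harmonic flows and a short proof of Amini's theorem on the ratio of the
Symanzik polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ratio of the two Symanzik polynomials of a graph is the phase in the
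parametric form of its Feynman amplitude. It is a quotient of two Gram
determinants of the diagonal bilinear form given by the edge lengths. Amini
proved that, for long edges, a bounded and possibly non-symmetric perturbation
of this form changes the ratio by a bounded amount. His proof classifies the
connected components of an exchange graph on spanning trees and spanning
2-forests.

We give a self-contained proof which takes less than a page and uses no
combinatorics. The change in the ratio is exactly the value of the perturbation
on two harmonic flows, and a comparison of signs shows that these flows are
bounded. We also obtain explicit constants, and recover the application to the
Archimedean height pairing.
\end{abstract}

\maketitle

\section{Introduction}

The Feynman amplitude of a graph is an integral built from two polynomials.
Let $G=(V,E)$ be a finite connected graph, in which loops and parallel edges
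are allowed. Attach to its vertices external momenta $\p=(\p_w)_{w\in V}$,
which are vectors of sum zero in Minkowski space $\R^D$, and attach to its
edges variables $\underline y=(y_e)_{e\in E}$. The first and second Symanzik
polynomials are
\[
\psi_G(\underline y)=\sum_{T}\prod_{e\notin T}y_e,
\qquad
\phi_G(\p,\underline y)=\sum_{F}q(F)\prod_{e\notin F}y_e .
\]
The sums are over the spanning trees $T$ and the spanning 2-forests $F$ of
$G$, and $q(F)$ is the Minkowski square of the total momentum of either
component of $F$. Up to a constant, the amplitude is the integral of
$\exp(-i\phi_G/\psi_G)\,\psi_G^{-D/2}$ over all positive edge
lengths~\cite{IZ}.

\smallskip

Amini, Bloch, Burgos Gil and Fres\'an~\cite{ABBF} showed that $\phi_G/\psi_G$
also governs the height pairing on a degenerating family of Riemann surfaces.
There the bilinear form defined by the edge lengths comes with a bounded error
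term, and one needs to know how much this error affects the ratio.
Amini~\cite{Am} proved that the effect of any bounded error is bounded. The
purpose of this note is to give a short proof of his theorem. We begin with
the determinants in terms of which it is stated.

\subsection{The Symanzik polynomials as determinants}

Put $n=|V|$, $m=|E|$ and $h=m-n+1$. We number the edges and regard the
elements of $\R^E=\R^m$ as row vectors. Orient the edges, and let
$\partial\colon\R^E\to\R^V$ send an edge to its head minus its tail. The
kernel $H=H_1(G,\R)$ of $\partial$ has dimension $h$, and its image is the
space $\R^{V,0}$ of vectors of coordinate sum zero.

Let $M$ be an $h\times m$ matrix whose rows form a basis of $H_1(G,\Z)$. For
$x\in\R^m$, let $N_x$ be the matrix obtained by appending $x$ to $M$ as a last
row. As in~\cite{Am}, we take scalar momenta $\p\in\R^{V,0}$. Choose $\omega$
with $\partial\omega=\p$, and put $N=N_\omega$ and $Y=\diag(y_1,\dots,y_m)$.
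With $\tau$ denoting transposition, one has
\[
\psi_G(\underline y)=\det(MYM^\tau),\qquad
\phi_G(\p,\underline y)=\det(NYN^\tau),
\]
see~\cite[Section 2]{ABBF}. (An empty determinant is equal to $1$.) From here
on we use only the determinants.

\subsection{Statement of the main theorem}

Let the lengths $y_1,\dots,y_m$ be positive functions on a space $U$, and let
$A\colon U\to\mathrm{Mat}_{m\times m}(\R)$ be a map. The matrices $A(s)$ need
not be symmetric, and no continuity is required.

\medskip

\noindent\textbf{Notation.} We write $|x|$ for the Euclidean norm of a vector
and $\|A\|$ for the operator norm of a matrix, so that
$|xAz^\tau|\le\|A\|\,|x|\,|z|$. A function is $O_{\underline y}(1)$ if, for
some $C>0$, it is bounded on the set
$U_C=\{s\in U : y_1(s),\dots,y_m(s)\ge C\}$.

\begin{thm}[{cf.\ Amini~\cite[Theorem 1.1]{Am}}]\label{thm:main}
Suppose that the entries of $A$ are bounded on $U$. Then
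\[
\delta:=\frac{\det(N(Y+A)N^\tau)}{\det(M(Y+A)M^\tau)}
-\frac{\det(NYN^\tau)}{\det(MYM^\tau)}=O_{\underline y}(1).
\]
More precisely, $\delta$ is well defined and bounded on $U_C$ for every
$C>\sup_{s\in U}\|A(s)\|$.
\end{thm}

In~\cite{Am} the threshold $C$ is left unspecified, and the two perturbed
matrices are assumed to be invertible. We do not need that assumption.

The proof uses the freedom to replace $\omega$ by any other element of
$\omega+H$. We make \emph{different} replacements in the two factors $N$ and
$N^\tau$: a vector $v$ orthogonal to $H$ for the form $Y+A$ in the first, and
a vector $u$ orthogonal to $H$ for the form $Y$ in the second. Both numerators
become block triangular, and we get
\begin{equation}\label{eq:key}
\delta=vAu^\tau .
\end{equation}
It remains to see that $u$ and $v$ are bounded, which is the content of
Lemma~\ref{lem:bounded}. The complete proof consists of that lemma and the
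argument which opens Section~\ref{sec:proof}. It relies on no result from the
literature.

\medskip

The proof in~\cite{Am} expands the four determinants by the Cauchy--Binet
formula. It then cancels the large terms along the connected components of an
exchange graph, which first have to be classified. Piquerez~\cite{Pi} extended
this method to matroids, and the theorem to simplicial complexes and to
Symanzik polynomials of higher order. For symmetric perturbations, Burgos Gil,
Holmes and de Jong~\cite[Section 3]{BHJ} proved a bound of the same kind for
their normlike functions. They reduce to a family of semidefinite matrices
whose kernels form a flag, and estimate the entries of an inverse matrix. In
the present proof all the cancellation is contained in~\eqref{eq:key}, no
inverse has to be estimated, and symmetry of $A$ plays no role. We say nothing
about exchange graphs themselves, or about the polynomials of higher order.

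The ingredients have classical antecedents. The vector $u$ is Kirchhoff's
electrical current~\cite{Kir} for the resistances $y_e$, and \eqref{eq:key} is
a reciprocity relation of the kind derived in circuit theory from Tellegen's
theorem~\cite{PSD}. The independence of the choice of $\omega$, and the
expression of the ratio as a Schur complement, are in~\cite[Section 2]{ABBF}.
The case $A=0$ of Lemma~\ref{lem:bounded} is the theorem of Dikin, Stewart and
Todd on weighted least squares~\cite{Di,St,To}, which Forsgren~\cite{Fo}
extended to symmetric diagonally dominant weights. The idea of proving it by
compactness and a comparison of signs is taken from Stewart. What we add is
that this argument tolerates an arbitrary bounded perturbation, and that
together with~\eqref{eq:key} it proves Theorem~\ref{thm:main}.

\subsection{Application to the Archimedean height pairing}

Let $\mathcal C_0$ be a stable complex curve of genus $g$ with dual graph $G$,
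and let $\mathcal C\to S$ be its versal deformation over a polydisc. Each edge
$e$ corresponds to a coordinate $s_e$ on $S$, which vanishes where the node
$e$ persists. Let $U\subset S$ be the locus of smooth fibers, and put
$y_e=-\frac1{2\pi}\log|s_e|$ on $U$.

Let $\oA$ and $\oB$ be two linear combinations of sections of the family, with
coefficients in $\R^D$, of degree zero and with disjoint supports. Their
degrees on the components of $\mathcal C_0$ define external momenta $\p_1$ and
$\p_2$ on $G$. For $s\in U$, denote by $\langle\oA_s,\oB_s\rangle$ the
Archimedean height pairing on the fiber over $s$, coupled with the Minkowski
form and normalized as in~\cite{ABBF}. Denote by
$\phi_G(\p_1,\p_2,\underline y)$ the polarization of the quadratic form
$\p\mapsto\phi_G(\p,\underline y)$.

\begin{thm}[Amini, Bloch, Burgos Gil, Fres\'an~\cite{ABBF}]\label{thm:height}
After shrinking $S$, the function
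\[
\langle\oA_s,\oB_s\rangle
-2\pi\,\frac{\phi_G(\p_1,\p_2,\underline y)}{\psi_G(\underline y)}
\]
is bounded on $U$.
\end{thm}

This is the application given in~\cite{Am}. We recover it in
Section~\ref{sec:height}, starting from the same Hodge-theoretic formula
of~\cite{ABBF}.

\section{Harmonic flows}\label{sec:flows}

\begin{defn}
A \emph{flow} is an element of $\omega+H$. Given a real $m\times m$ matrix
$Q$, a flow $v$ is \emph{$Q$-harmonic} if $vQ\gamma^\tau=0$ for all
$\gamma\in H$, that is, if $vQM^\tau=0$.
\end{defn}

Fix real numbers $C>a\ge0$. Let $\sQ$ be the set of all matrices $Y+A$, where
$Y$ is diagonal with diagonal entries at least $C$, and $\|A\|\le a$.

\begin{lem}\label{lem:bounded}\leavevmode
\begin{itemize}
\item[(1)] For every $Q\in\sQ$, the matrix $MQM^\tau$ is invertible, and there
is a unique $Q$-harmonic flow $\omega_Q$.
\item[(2)] There is a constant $K$ such that $|\omega_Q|\le K$ for all
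$Q\in\sQ$.
\end{itemize}
\end{lem}

\begin{proof}
(1) For non-zero $b\in\R^h$ we have $bMQM^\tau b^\tau\ge(C-a)|bM|^2>0$, so
$MQM^\tau$ is invertible. The equation $(\omega+bM)QM^\tau=0$ therefore has
exactly one solution $b$.

\smallskip

(2) Suppose that there are matrices $Q_k=Y_k+A_k$ in $\sQ$ whose harmonic
flows $v_k$ satisfy $|v_k|\to\infty$. After passing to a subsequence, the unit
vectors $x_k=v_k/|v_k|$ converge to a unit vector $\gamma$. Since
$x_k-\omega/|v_k|$ lies in $H$, so does $\gamma$. For $k$ large we have
$x_{k,i}\gamma_i\ge0$ for all $i=1,\dots,m$, because either $\gamma_i=0$ or
$x_{k,i}\gamma_i\to\gamma_i^2>0$. As the diagonal entries $y_{k,i}$ of $Y_k$
are at least $C$, this gives
\[
0=x_kQ_k\gamma^\tau
=\sum_{i=1}^m y_{k,i}\,x_{k,i}\gamma_i+x_kA_k\gamma^\tau
\ \ge\ C\,x_k\gamma^\tau-a .
\]
The right hand side tends to $C-a>0$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

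Put $a=\sup_{s\in U}\|A(s)\|$, take $C>a$, and let $\sQ$ and $K$ be as in
Section~\ref{sec:flows}. At any point of $U_C$, both $Y$ and $Y+A$ belong to
$\sQ$. By Lemma~\ref{lem:bounded}, the denominators in $\delta$ are non-zero,
and the flows $u=\omega_Y$ and $v=\omega_{Y+A}$ have norm at most $K$.

The matrices $N_u$ and $N_v$ arise from $N$ by adding to the last row a linear
combination of the other rows, that is, by multiplying on the left by a matrix
of determinant one. Hence, for every $m\times m$ matrix $Q$,
\[
\det(NQN^\tau)=\det(N_vQN_u^\tau)
=\det\begin{pmatrix}MQM^\tau&MQu^\tau\\ vQM^\tau&vQu^\tau\end{pmatrix}.
\]
For $Q=Y+A$, the lower left block is zero. For $Q=Y$, the upper right block is
$(uYM^\tau)^\tau=0$. In both cases the determinant is therefore
$\det(MQM^\tau)\cdot vQu^\tau$, and so
\[
\delta=v(Y+A)u^\tau-vYu^\tau=vAu^\tau .
\]
Thus $|\delta|\le aK^2$ on $U_C$, and the theorem is proved. \qed

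\subsection{Two complements}

The graph played no role above, and the two factors $N$ were treated
separately. The same proof thus gives the following statement. By bilinearity,
it also covers momenta in $\R^D$.

\begin{prop}\label{prop:general}
Let $M$ be any real $h\times m$ matrix of rank $h$, let
$\omega_1,\omega_2\in\R^m$, and let $N_i$ be $M$ with the row $\omega_i$
appended. Let $C>a\ge0$. Then
\[
\frac{\det(N_2(Y+A)N_1^\tau)}{\det(M(Y+A)M^\tau)}
-\frac{\det(N_2YN_1^\tau)}{\det(MYM^\tau)}
\]
is bounded, uniformly over all diagonal $Y$ with diagonal entries at least $C$
and all $A$ with $\|A\|\le a$.
\end{prop}

\begin{proof}
Let $H$ be the row space of $M$. Lemma~\ref{lem:bounded}, applied to $\omega_1$
and to $\omega_2$, provides a $Y$-harmonic $u\in\omega_1+H$ and a
$(Y+A)$-harmonic $v\in\omega_2+H$, both uniformly bounded. Since
$\det(N_2QN_1^\tau)=\det(N_vQN_u^\tau)$ for every $Q$, the difference is again
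$vAu^\tau$.
\end{proof}

For graphs, one can replace the compactness argument by an explicit estimate.
Return to the setting of Theorem~\ref{thm:main}, and put
$P=\frac12\sum_{w\in V}|\p_w|$.

\begin{prop}\label{prop:explicit}
Suppose that $\|A\|\le a<\mu:=\min_i y_i$, and let $u$ be the $Y$-harmonic
flow. Then
\[
|\delta-uAu^\tau|\le\frac{a^2}{\mu-a}\,(n-1)P^2
\qquad\text{and}\qquad
|\delta|\le\frac{a\mu}{\mu-a}\,(n-1)P^2 .
\]
\end{prop}

\begin{proof}
Let $v$ be the $(Y+A)$-harmonic flow, and put $d=v-u\in H$. From
$v(Y+A)d^\tau=0$ and $uYd^\tau=0$ we get
\[
(\mu-a)|d|^2\le d(Y+A)d^\tau=-uAd^\tau\le a\,|u|\,|d| .
\]
By~\eqref{eq:key}, it follows that
$|\delta-uAu^\tau|=|dAu^\tau|\le a^2|u|^2/(\mu-a)$. Since
$|uAu^\tau|\le a|u|^2$, both claims reduce to $|u|^2\le(n-1)P^2$.

For this we use the usual cut argument for electrical currents. Reverse some
edges so that $u_e\ge0$ for all $e$. The vector $uY$ is orthogonal to
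$\ker\partial$, so there is a function $f\colon V\to\R$ with
$y_eu_e=f(\text{head of }e)-f(\text{tail of }e)$ for all $e$. List the vertices
so that $f$ is non-increasing, and let $V_j$ consist of the first $j$ of them,
for $1\le j\le n-1$. An edge with $u_e>0$ enters at least one of the sets
$V_j$ and leaves none of them. Summing $\partial u=\p$ over $V_j$ thus gives
\[
\sum_{e\text{ entering }V_j}u_e=\sum_{w\in V_j}\p_w\le P .
\]
Hence every $u_e$ is at most $P$, and $\sum_eu_e\le(n-1)P$. Together these
give $|u|^2\le(n-1)P^2$.
\end{proof}

\begin{remark}
The factor $(n-1)P^2$ in the bound on $|\delta|$ cannot be lowered. If $G$ is
a path, with momenta $\pm P$ at its two ends and zero elsewhere, and $A$ is
$a$ times the identity, then $\delta=a(n-1)P^2$ for all edge lengths.
\end{remark}

\section{Proof of Theorem~\ref{thm:height}}\label{sec:height}

By bilinearity, we may assume that $\oA$ and $\oB$ have integer coefficients.
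Let $\widetilde M$ be the $g\times m$ matrix obtained by appending $g-h$ zero
rows to $M$. We quote the following consequence of the nilpotent orbit
theorem.

\begin{prop}[{\cite[Section 5]{ABBF}}]\label{prop:ABBF}
There are $\omega_1,\omega_2\in\R^m$ with $\partial\omega_i=\p_i$ such that,
after shrinking $S$, one has on $U$
\begin{equation}\label{eq:height}
\frac{\langle\oA_s,\oB_s\rangle}{2\pi}
=\omega_2Y\omega_1^\tau+\rho
-\bigl(\omega_2Y\widetilde M^\tau+W\bigr)
\bigl(\widetilde MY\widetilde M^\tau+\Omega\bigr)^{-1}
\bigl(\widetilde MY\omega_1^\tau+Z\bigr).
\end{equation}
Here $R=\left(\begin{smallmatrix}\Omega&Z\\ W&\rho\end{smallmatrix}\right)$ is
a continuous map from $S$ to the real $(g+1)\times(g+1)$ matrices, and the
lower right $(g-h)\times(g-h)$ block of $\Omega$ is positive definite on $S$.
\end{prop}

The formula is recalled in~\cite[Section 4]{Am}, where it is written with sums
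over the edges and with the lengths shifted by a constant $h_0$. We have
absorbed this shift into $R$. For instance,
$\Omega=\Im\Omega_0-h_0\widetilde M\widetilde M^\tau$, where $\Omega_0$ takes
its values in the Siegel upper half-space.

\medskip

For a square matrix $X$, let $X^\circ$ be $X$ without its last row and column.
Let $N_i$ and $\widetilde N_i$ be $M$ and $\widetilde M$ with the row
$\omega_i$ appended. The right hand side of~\eqref{eq:height} is the Schur
complement $\det X/\det X^\circ$, where
$X=\widetilde N_2Y\widetilde N_1^\tau+R$.

Put $J=\{h+1,\dots,g\}$ and $I=\{1,\dots,h,g+1\}$. The rows and columns of $X$
indexed by $J$ are those of $R$. Eliminating them from $X$ and from $X^\circ$,
with the invertible block $R_{JJ}$ as pivot, we obtain
\begin{equation}\label{eq:reduced}
\frac{\langle\oA_s,\oB_s\rangle}{2\pi}
=\frac{\det(N_2YN_1^\tau+B)}{\det(MYM^\tau+B^\circ)},
\qquad B=R_{II}-R_{IJ}R_{JJ}^{-1}R_{JI},
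\end{equation}
with $B=R$ if $g=h$. The map $B$ is continuous on $S$, so it is bounded after
shrinking $S$.

We may assume that $N_1$ and $N_2$ have rank $h+1$. Indeed, append two zero
columns to $M$, replace $\omega_1$ and $\omega_2$ by $(\omega_1,1,0)$ and
$(\omega_2,0,1)$, and extend $Y$ by two arbitrary diagonal entries. This
changes neither $N_2YN_1^\tau$ nor $MYM^\tau$.

Let $L_i$ be a right inverse of $N_i$, and put $A=L_2BL_1^\tau$. Then $A$ is
bounded and $N_2AN_1^\tau=B$, whence $MAM^\tau=B^\circ$. Choose
$C>\sup\|A\|$, set the two new entries of $Y$ equal to $C$, and shrink $S$ so
that $y_e\ge C$ on $U$ for all $e\in E$. By Proposition~\ref{prop:general},
the quotient in~\eqref{eq:reduced} differs by a bounded function from
$\det(N_2YN_1^\tau)/\psi_G(\underline y)$.

Finally, in the original coordinates, $\det(N_2YN_1^\tau)$ is a symmetric
bilinear function of the classes of $\omega_1$ and $\omega_2$ modulo $H$, and
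it equals $\phi_G$ on the diagonal. It is therefore
$\phi_G(\p_1,\p_2,\underline y)$, and Theorem~\ref{thm:height} follows. \qed

\end{document}
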